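\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introAdditive}{Theorem~\ref{thm:additive}}
\newtheorem*{introFinite}{Theorem~\ref{thm:finite}}
\newtheorem*{introMonoid}{Corollary~\ref{cor:monoid}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
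\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\check{\mathrm{D}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Enveloping $\infty$-topoi of presheaf topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the problem of deciding for which small categories the $\infty$-topos of presheaves is $1$-localic. We solve it for additive categories and for finite commutative monoids, and we solve its rational version for all finite categories. In each case the answer is a regularity condition. In particular, we obtain a counterexample with three morphisms.
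\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Every Grothendieck topos is the category of discrete objects in a unique $1$-localic $\infty$-topos, its \emph{envelope}~\cite[\S~6.4.5]{htt}. The envelope is obtained by presenting the topos by a site with finite limits and taking sheaves of $\infty$-groupoids on that site. For the topos of presheaves of sets on a small category $\cC$ there is a second and much more accessible candidate, the $\infty$-topos $\PSh(\cC)$ of presheaves of $\infty$-groupoids. The two agree if $\cC$ has finite limits, but they need not agree in general. This raises the following problem:
\begin{center}
\emph{For which small categories $\cC$ is $\PSh(\cC)$ the envelope of its topos of discrete objects?}
\end{center}
In other words, one asks when $\PSh(\cC)$ is $1$-localic.

The problem has two further interpretations, see Proposition~\ref{prop:equivalent}. First, it asks when \v Cech descent on a presheaf topos implies hyperdescent. Second, it asks when ordinary flat functors on $\cC$ remain flat in every $\infty$-topos, so that $\PSh(\cC)$ classifies the same theory as the underlying topos. For example, if $\cC$ is the category of finitely generated projective modules over a ring, then the underlying topos classifies flat modules, and one would like to know whether $\PSh(\cC)$ does so as well.

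What has been available so far is a number of sufficient conditions, together with counterexamples built from infinite posets. To our knowledge, no necessary and sufficient condition was known for additive categories, and it was not known whether a finite category can be a counterexample. The goal of this paper is to answer both questions.

\subsection*{Main results}
For a small additive category $\cA$, we write $\Mod(\cA)$ for the category of additive functors $\cA^{\op}\to\Ab$. Our first main result solves the problem for all such categories.
\begin{introAdditive}
Let $\cA$ be a small additive category. Then $\PSh(\cA)$ is $1$-localic if and only if every acyclic complex of injective objects in $\Mod(\cA)$ is contractible.
\end{introAdditive}
In particular, presheaves on the finitely generated projective modules over a right noetherian ring form a $1$-localic $\infty$-topos precisely if every finitely generated module has finite projective dimension (Corollary~\ref{cor:noetherian}).

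Our second main result concerns categories with finitely many morphisms. We denote by $\Env(\cC)$ the envelope of the topos of presheaves of sets on $\cC$, and we call a presheaf of sets \emph{cyclic} if it is a quotient of a representable one.
\begin{introFinite}
Let $\cC$ be a finite category, and let $k$ be a field in which the order of the automorphism group of every cyclic presheaf is invertible, for instance $k=\QQ$. The following are equivalent:
\begin{enumerate}
\item every $\D(k)$-valued sheaf on $\Env(\cC)$ that vanishes on the representable presheaves is zero;
\item for every finite presheaf of sets $F$, the $k\cC$-module $k[F]$ has finite projective dimension.
\end{enumerate}
Both conditions hold if $\PSh(\cC)$ is $1$-localic.
\end{introFinite}
In the opposite direction, we show that $\PSh(\cC)$ is $1$-localic whenever $\cC$ is finite and von Neumann regular (Proposition~\ref{prop:regular}). For commutative monoids, the necessary and the sufficient condition coincide.
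\begin{introMonoid}
Let $M$ be a finite commutative monoid, viewed as a category with one object. Then $\PSh(M)$ is $1$-localic if and only if $x\in x^2M$ for every $x\in M$.
\end{introMonoid}
Thus the monoid $\{1,x,0\}$ with $x^2=0$ is a counterexample, and no counterexample has fewer morphisms.

The negative results all come from one construction. A complex $I$ of injective modules determines a presheaf of chain complexes by mapping into $I$. We show that this presheaf satisfies \v Cech descent, so that it defines a sheaf on the envelope. If $I$ is acyclic, the sheaf vanishes on representables, but it need not vanish on other objects.

We do not solve the problem for arbitrary small categories. For finite categories that are not covered by Proposition~\ref{prop:regular} or Corollary~\ref{cor:finitistic}, Theorem~\ref{thm:finite} settles only the version with coefficients in $k$.

\subsection*{Related work}
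The existence of counterexamples among posets goes back to the appendix of the paper by Dugger, Hollander and Isaksen~\cite{dhi}; see also Rezk's notes~\cite{rezk} and Lurie's discussion in~\cite[\S~20.4]{sag}. The problem above was taken up by Anel~\cite{anel}, who gave sufficient conditions and showed that the envelope of simplicial sets is the $\infty$-topos of simplicial $\infty$-groupoids. Our cell induction in \S~\ref{sec:criterion} is modelled on the usual skeletal filtration, and it recovers this theorem. Raptis and Sch\"appi~\cite{rs} studied flat functors in higher topoi and showed that Diaconescu's theorem extends to hypercomplete $\infty$-topoi. Dheer~\cite{dheer} has recently shown that every $\infty$-topos is a sheaf $\infty$-topos on some site; in our problem the site is prescribed, so the two questions are independent.

On the algebraic side, the condition in Theorem~\ref{thm:additive} was studied by Iacob and Iyengar~\cite{ii} as a form of regularity. We use coacyclic complexes in the sense of Becker~\cite{becker}, a variant of a notion due to Positselski~\cite{positselski}. We also use Krause's stable derived category~\cite{krause} and Lurie's universal property of the unseparated derived category~\cite[\S~C.5.8]{sag}.

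\section{Preliminaries}

\subsection{General conventions and notation}
The word \emph{category} always means an ordinary category. For a small category $\cC$, we write $\PSh_0(\cC)\subset\PSh(\cC)$ for the presheaves of sets and $h_c$ for the presheaf represented by $c$. An \emph{element} of $F\in\PSh_0(\cC)$ is an element of one of the sets $F(c)$, and $|F|$ is the number of elements. The restriction of an element $x$ along a morphism $a$ is written $x\cdot a$. Modules are right modules.

Complexes are graded homologically. For complexes $K$ and $I$ in an abelian category, $\Hom^\bullet(K,I)$ is the usual complex of graded maps, formed by using products. We write $Z_mK$ for the cycles in degree $m$ and $\tau_{\geq m}K$ for the subcomplex $\cdots\to K_{m+1}\to Z_mK\to 0$. The derived $\infty$-category of a ring $k$ is denoted by $\D(k)$.

\subsection{Localic $\infty$-topoi}
\label{sec:localic}
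An $\infty$-topos $\cX$ is \emph{$n$-localic} if, for every $\infty$-topos $\cY$, geometric morphisms $\cY\to\cX$ are equivalent to geometric morphisms $\cY_{\leq n-1}\to\cX_{\leq n-1}$ between the subcategories of $(n-1)$-truncated objects~\cite[Definition~6.4.5.8]{htt}. Consequently, a geometric morphism between $n$-localic $\infty$-topoi is an equivalence as soon as it is one on $(n-1)$-truncated objects. If $\cD$ is a small category with finite limits and a Grothendieck topology, then $\Sh(\cD)$ is $n$-localic for every $n\geq 1$~\cite[Lemma~6.4.5.6]{htt}.

In any $\infty$-topos, the inclusion $\cX_{\leq 0}\subset\cX$ preserves finite limits, coproducts, filtered colimits and effective epimorphisms. It therefore preserves the colimits of \v Cech nerves. It also preserves the pushout square that expresses the union of two subobjects in terms of their intersection.

Let $\cD$ be a site as above. A functor $\Phi\colon\cD^{\op}\to\D(k)$ is a sheaf if and only if the map
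\[
\Phi(F)\to\lim_{[n]\in\Delta}\ \prod_{i_0,\dots,i_n}\Phi(F_{i_0}\times_F\cdots\times_F F_{i_n})
\]
is an equivalence for every covering family $(F_i\to F)$. Such sheaves are equivalent to limit-preserving functors $\Sh(\cD)^{\op}\to\D(k)$, see~\cite[\S~1.3.1]{sag}.

\subsection{Coacyclic complexes}
Let $\cG$ be a Grothendieck abelian category.
\begin{definition}
A complex $K$ in $\cG$ is \emph{coacyclic} if $\Hom^\bullet(K,I)$ is acyclic for every complex $I$ of injective objects, bounded or not.
\end{definition}

\begin{lemma}
\label{lem:coacyclic}
Coacyclic complexes have the following properties:
\begin{enumerate}
\item contractible complexes are coacyclic;
\item if two terms of a short exact sequence of complexes are coacyclic, so is the third;
\item bounded acyclic complexes are coacyclic;
\item the union of a continuous well-ordered chain of coacyclic complexes is coacyclic.
\end{enumerate}
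\end{lemma}
\begin{proof}
The first claim is clear, and the second follows from the exactness of $\Hom^\bullet(-,I)$. A bounded acyclic complex is filtered by its truncations $\tau_{\geq m}$, and the quotients are contractible complexes with two terms. This proves~(3). In~(4), applying $\Hom^\bullet(-,I)$ to the chain gives a continuous inverse system of acyclic complexes with surjective transition maps. The limit of such a system is acyclic.
\end{proof}

\begin{lemma}
\label{lem:boundedPieces}
Let $K$ be an acyclic complex with $K_n=0$ for $n\ll0$. Suppose that $K$ has a finite filtration by subcomplexes whose quotients are homotopy equivalent to bounded complexes. Then $K$ is coacyclic.
\end{lemma}
\begin{proof}
Consider the class of complexes $L$ such that, for all large $m$, the homology $H_m(L)$ vanishes and $\tau_{\geq m}L$ is coacyclic. Since $\tau_{\geq m}$ preserves homotopy equivalences, this class contains every complex that is homotopy equivalent to a bounded one. A short exact sequence $0\to L'\to L\to L''\to0$ stays exact after applying $\tau_{\geq m}$ whenever $H_{m-1}(L')=0$, so the class is closed under extensions. It therefore contains $K$. Choose $m$ such that $\tau_{\geq m}K$ is coacyclic. The quotient $K/\tau_{\geq m}K$ is bounded and acyclic, and the claim follows from Lemma~\ref{lem:coacyclic}.
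\end{proof}

\subsection{Complexes of injectives}
We will use two results from the literature.
\begin{theorem}[{Krause~\cite[Lemma~2.1 and Corollary~5.4]{krause}}]
\label{thm:krause}
Let $R$ be a right noetherian ring. A finitely generated $R$-module $N$ has finite projective dimension if and only if $\Hom^\bullet(N,I)$ is acyclic for every acyclic complex $I$ of injective modules.\qed
\end{theorem}
In more detail, Krause shows that the functor $I\mapsto H_0\Hom^\bullet(N,I)$ on the homotopy category of acyclic complexes of injectives is corepresented by the image of $N$ under a fully faithful functor from the singularity category $\D^b(\mathrm{mod}\,R)/\mathrm{Perf}(R)$.

\begin{theorem}[{Lurie~\cite[Theorem~C.5.8.8 and Corollary~C.5.8.9]{sag}}]
\label{thm:lurie}
Let $\cG$ be a Grothendieck abelian category, and let $\Dc(\cG)$ be the differential graded nerve of the category of complexes of injective objects. The complexes without homology in negative degrees form a Grothendieck prestable $\infty$-category $\Dc(\cG)_{\geq0}$ with heart $\cG$. If $\cP$ is any Grothendieck prestable $\infty$-category, then every exact and colimit-preserving functor $\cG\to\cP^{\heartsuit}$ extends to a left exact and colimit-preserving functor $\Dc(\cG)_{\geq0}\to\cP$.\qed
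\end{theorem}

\section{The envelope of a presheaf topos}
Throughout this section, $\cC$ is a small category. In \S~\ref{sec:comparison} we compare $\Env(\cC)$ with $\PSh(\cC)$, and in \S~\ref{sec:cellular} we reformulate our problem in terms of cellular objects. We derive an obstruction in \S~\ref{sec:obstruction} and a sufficient condition in \S~\ref{sec:criterion}.

\subsection{The comparison functor}
\label{sec:comparison}
We call an essentially small full subcategory $\cD\subset\PSh_0(\cC)$ \emph{admissible} if it contains the representables and is closed under finite limits. We equip $\cD$ with the topology whose covering families are the jointly surjective ones. By the comparison lemma~\cite[Expos\'e~III, Th\'eor\`eme~4.1]{sga4}, the category of sheaves of sets on $\cD$ is equivalent to $\PSh_0(\cC)$. Hence
\[
\Env(\cC)=\Sh(\cD)
\]
is the envelope of $\PSh_0(\cC)$, and by \S~\ref{sec:localic} it does not depend on $\cD$. We denote by $y\colon\PSh_0(\cC)\to\Env(\cC)$ the inclusion of the discrete objects. The objects $yF$ with $F\in\cD$ generate $\Env(\cC)$ under colimits.

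Let $r\colon\Env(\cC)\to\PSh(\cC)$ be the restriction functor, given by $r(A)(c)=\map(yh_c,A)$. Note that $ry$ is the inclusion of $\PSh_0(\cC)$ into $\PSh(\cC)$.

\begin{lemma}
\label{lem:restriction}
The functor $r$ preserves small limits and colimits. Its left adjoint $\ell$ is fully faithful and carries $h_c$ to $yh_c$. Moreover, $r$ exhibits $\PSh(\cC)$ as the hypercompletion of $\Env(\cC)$.
\end{lemma}
\begin{proof}
The restriction functor $\PSh(\cD)\to\PSh(\cC)$ preserves limits and colimits. It inverts the inclusions of covering sieves, because every map $h_c\to F$ belongs to every covering sieve on $F$. It is therefore the composite of sheafification with $r$, which shows that $r$ preserves colimits. It clearly preserves limits. By Yoneda's lemma one has $\ell(h_c)\simeq yh_c$. The unit $\id\to r\ell$ is a map of colimit-preserving functors that is an equivalence on representables, so $\ell$ is fully faithful.

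It follows that the right adjoint of $r$ is fully faithful too, so that $r$ is a left exact localisation. The functor $r$ commutes with $0$-truncation and is an equivalence on discrete objects. Since effective epimorphisms are detected on $0$-truncations~\cite[Proposition~7.2.1.14]{htt}, it reflects effective epimorphisms. If $r(f)$ is an equivalence, then $f$ and all its iterated diagonals are therefore effective epimorphisms, which means that $f$ is $\infty$-connective. Conversely, $r$ inverts all $\infty$-connective maps because $\PSh(\cC)$ is hypercomplete.
\end{proof}

\subsection{Cellular objects}
\label{sec:cellular}
\begin{definition}
An object $A\in\Env(\cC)$ is \emph{cellular} if the counit $\ell rA\to A$ is an equivalence. A morphism $A\to B$ is \emph{cellular} if the induced map $A\sqcup_{\ell rA}\ell rB\to B$ is an equivalence. We call a presheaf of sets, or a map between such, cellular if its image under $y$ is.
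\end{definition}

As $\ell$ is fully faithful and $\ell r$ preserves colimits, the pasting law for pushouts gives:
\begin{lemma}
\label{lem:cellular}
The cellular objects form the essential image of $\ell$, which is the subcategory generated under colimits by the objects $yh_c$. It is closed under retracts. Cellular morphisms are closed under cobase change, transfinite composition and colimits in the arrow $\infty$-category. Every morphism between cellular objects is cellular, and an object $A$ is cellular if and only if $\varnothing\to A$ is.\qed
\end{lemma}

\begin{proposition}
\label{prop:equivalent}
Let $\cD$ be admissible. The following are equivalent:
\begin{enumerate}
\item $\PSh(\cC)$ is $1$-localic;
\item $\PSh(\cC)$ is $n$-localic for some $n\geq1$;
\item $r$ is an equivalence;
\item $\Env(\cC)$ is hypercomplete;
\item every $F\in\cD$ is cellular;
\item for every $\infty$-topos $\cY$ and every functor $\cC\to\cY_{\leq0}$ whose colimit-preserving extension $\PSh_0(\cC)\to\cY_{\leq0}$ is left exact, the colimit-preserving extension $\PSh(\cC)\to\cY$ is left exact.
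\end{enumerate}
\end{proposition}
\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Truncated objects are hypercomplete, so Lemma~\ref{lem:restriction} shows that $r$ is an equivalence on $(n-1)$-truncated objects for every $n$. As $\Env(\cC)$ is $n$-localic, (2) implies~(3). The same lemma shows that (3) and~(4) are equivalent. Conditions (3) and~(5) are equivalent because $\cD$ generates $\Env(\cC)$ under colimits.

Assume~(1), and let $\cC\to\cY_{\leq0}$ be as in~(6). The functor $\PSh_0(\cC)\to\cY_{\leq0}$ then extends to a left exact and colimit-preserving functor $\PSh(\cC)\to\cY$. The latter is the colimit-preserving extension of its restriction to $\cC$, which proves~(6). Conversely, applying~(6) to the restriction of $y$ to $\cC$ shows that $\ell$ is left exact. The cellular objects are then closed under finite limits. Hence~(5) holds for the smallest admissible subcategory, and (3) follows.
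\end{proof}

\subsection{Sheaves from complexes of injectives}
\label{sec:obstruction}
Let $\cD$ be admissible, let $\cG$ be a Grothendieck abelian category that is linear over a commutative ring $k$, and let $\lambda\colon\cD\to\cG$ be a functor. To a covering family $\cU=(F_i\to F)$ we associate the augmented \v Cech complex $K(\cU)$, with
\[
K(\cU)_{-1}=\lambda(F),\qquad K(\cU)_n=\bigoplus_{i_0,\dots,i_n}\lambda(F_{i_0}\times_F\cdots\times_FF_{i_n})\quad(n\geq0).
\]

\begin{lemma}
\label{lem:sheaf}
Suppose that $K(\cU)$ is coacyclic for every covering family $\cU$. For every complex $I$ of injective objects in $\cG$, the functor
\[
\Phi_I\colon\cD^{\op}\to\D(k),\qquad F\mapsto\Hom^\bullet(\lambda(F),I)
\]
is a sheaf.
\end{lemma}
\begin{proof}
The limit of a cosimplicial chain complex in $\D(k)$ is computed by the product total complex. The fibre of the descent map for $\cU$ is therefore a shift of $\Hom^\bullet(K(\cU),I)$, which is acyclic.
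\end{proof}

\begin{lemma}
\label{lem:obstruction}
If $\PSh(\cC)$ is $1$-localic, then every sheaf $\Phi\colon\cD^{\op}\to\D(k)$ that vanishes on the representables is zero.
\end{lemma}
\begin{proof}
The extension of $\Phi$ to $\Env(\cC)$ carries colimits to limits, so it vanishes on all cellular objects. Now apply Proposition~\ref{prop:equivalent}.
\end{proof}

\subsection{A sufficient condition}
\label{sec:criterion}
Recall that $Q\in\PSh_0(\cC)$ is cyclic if it is generated by one element. The elements that do not generate $Q$ form a subpresheaf $\partial Q$. In this subsection we assume that no cyclic presheaf contains an infinite strictly descending chain of cyclic subpresheaves.

\begin{lemma}
\label{lem:attach}
Let $A\subset B$ be presheaves of sets. Suppose that $\partial Q\to Q$ is cellular for every cyclic subpresheaf $Q\subset B$ that is not contained in $A$. Then $A\to B$ is cellular.
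\end{lemma}
\begin{proof}
The cyclic subpresheaves in question are well-founded under inclusion. We can therefore list them as $(Q_\alpha)$, indexed by an ordinal, such that $Q_\beta\subsetneq Q_\alpha$ implies $\beta<\alpha$. Let $B_\alpha$ be the union of $A$ and all $Q_\beta$ with $\beta<\alpha$. Every element of $\partial Q_\alpha$ generates a smaller cyclic subpresheaf and hence lies in $B_\alpha$. No generator of $Q_\alpha$ lies in $B_\alpha$. Thus $Q_\alpha\cap B_\alpha=\partial Q_\alpha$, and $yB_\alpha\to yB_{\alpha+1}$ is a cobase change of $y(\partial Q_\alpha)\to yQ_\alpha$. As $y$ preserves filtered colimits, the claim follows from Lemma~\ref{lem:cellular}.
\end{proof}

For each isomorphism class of cyclic presheaves $Q$, choose a surjection $p_Q\colon h_c\to Q$. We write $Q'\prec Q$ in either of the following two cases:
\begin{enumerate}
\item $Q$ is projective, i.e.\ a retract of a representable, and $Q'$ is isomorphic to a proper cyclic subpresheaf of $Q$;
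\item $Q$ is not projective, and $Q'$ is isomorphic to a cyclic subpresheaf of some $h_c\times_Q\cdots\times_Qh_c$ that surjects onto $Q$.
\end{enumerate}

\begin{proposition}
\label{prop:criterion}
If the relation $\prec$ is well-founded, then $\PSh(\cC)$ is $1$-localic.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:attach} and Proposition~\ref{prop:equivalent}, it suffices to show that $\partial Q\to Q$ is cellular for every cyclic $Q$. We argue by induction along $\prec$.

If $Q$ is projective, then $Q$ is cellular. The presheaf $\partial Q$ is cellular by Lemma~\ref{lem:attach} and the induction hypothesis. Hence the map between them is cellular.

Suppose that $Q$ is not projective. Let $P_\bullet$ be the \v Cech nerve of $p_Q$, and put $P'_\bullet=P_\bullet\times_Q\partial Q$. A cyclic subpresheaf of $P_n$ that is not contained in $P'_n$ surjects onto $Q$. By Lemma~\ref{lem:attach} and the induction hypothesis, each map $P'_n\to P_n$ is therefore cellular. The colimit of the maps $yP'_n\to yP_n$ is $y(\partial Q)\to yQ$, which is thus cellular as well.
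\end{proof}

\begin{example}
Let $\cC$ be an Eilenberg--Zilber category in the sense of Berger and Moerdijk~\cite[\S~6]{bm}, for instance $\Delta$. Define $\deg Q$ as the least degree of an object that carries a generator of $Q$, and let $p_Q$ classify such a generator $x$. Note that $x$ is non-degenerate.

Every morphism is a split epimorphism followed by a monomorphism, and non-invertible monomorphisms raise the degree. Hence proper cyclic subpresheaves of $Q$ have smaller degree. Moreover, if $x\cdot a$ generates $Q$, then $x=x\cdot ab$ for some $b$. This forces $ab$ to be invertible, so $a$ is a split epimorphism. By the uniqueness of the Eilenberg--Zilber decomposition, two such morphisms with $x\cdot a=x\cdot a'$ differ by an automorphism of $c$. In case~(2) we therefore have $Q'\simeq h_c$, which is projective of degree at most $\deg Q$. It follows that $\prec$ is well-founded and that $\PSh(\cC)$ is $1$-localic. For $\cC=\Delta$, this is Anel's theorem~\cite{anel}.
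\end{example}

\section{Additive categories}
The goal of this section is to prove Theorem~\ref{thm:additive}. We verify the hypothesis of Lemma~\ref{lem:sheaf} in \S~\ref{sec:additiveDescent}, and we complete the proof in \S~\ref{sec:additiveProof}.

\subsection{\v Cech descent for modules}
\label{sec:additiveDescent}
Let $\cA$ be a small additive category. Since $\cA$ has finite biproducts, every natural transformation between the underlying presheaves of sets of two modules is additive. Hence $\Mod(\cA)$ is a full subcategory of $\PSh_0(\cA)$, and it is closed under limits. Let $\kappa$ be an infinite cardinal that is at least the number of morphisms of $\cA$. The modules with at most $\kappa$ elements form an admissible subcategory $\cD_\kappa$. We let $\lambda\colon\cD_\kappa\to\Mod(\cA)$ be the inclusion.

\begin{proposition}
\label{prop:additiveDescent}
For every covering family $\cU=(N_i\to N)_{i\in J}$ in $\cD_\kappa$, the complex $K(\cU)$ is coacyclic.
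\end{proposition}
\begin{proof}
For a map of modules $N'\to N$, let $K(N')$ be the augmented \v Cech complex of the family $(N_i\times_NN'\to N')$. We show that $K(N')$ is coacyclic for every submodule $N'\subset N$, by induction on the cardinality of a generating set.

Suppose first that $N'$ is finitely generated. As $\cA$ is additive, there is an epimorphism $h_a\to N'$; let $L$ be its kernel. The composite $h_a\to N$ corresponds to an element of $N(a)$, so it lifts to some $N_i$. This lift provides an extra degeneracy, which shows that $K(h_a)$ is contractible. On each summand, the map $K(h_a)\to K(N')$ is a pullback of $h_a\to N'$ and therefore an epimorphism with kernel $L$. We obtain a short exact sequence
\[
0\to L\otimes_{\ZZ}C\to K(h_a)\to K(N')\to0,
\]
in which $C$ is the augmented chain complex of the \v Cech nerve of $J\to\ast$. The set $J$ is non-empty, so $C$ is contractible. By Lemma~\ref{lem:coacyclic}, the complex $K(N')$ is coacyclic.

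Now suppose that $N'$ is generated by a set of infinite cardinality $\mu$. Then $N'$ is the union of a continuous well-ordered chain of submodules $N'_\alpha$, each generated by fewer than $\mu$ elements. Filtered colimits in $\Mod(\cA)$ commute with fibre products and direct sums. Hence $K(N')$ is the union of the continuous chain of subcomplexes $K(N'_\alpha)$, and Lemma~\ref{lem:coacyclic} applies once more.
\end{proof}

\subsection{The characterisation}
\label{sec:additiveProof}
\begin{theorem}
\label{thm:additive}
Let $\cA$ be a small additive category. Then $\PSh(\cA)$ is $1$-localic if and only if every acyclic complex of injective objects in $\Mod(\cA)$ is contractible.
\end{theorem}

For the proof, we need to relate cellularity to spectrum objects. Put $\cX=\Env(\cA)$. The standard t-structure on $\Sp(\cX)$ is right complete and compatible with filtered colimits~\cite[Proposition~1.3.2.7]{sag}, so $\Sp(\cX)_{\geq0}$ is a Grothendieck prestable $\infty$-category. Its heart is the category of \emph{all} functors $\cA^{\op}\to\Ab$. The inclusion of the additive functors defines an exact and colimit-preserving functor
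\[
H\colon\Mod(\cA)\to\Sp(\cX)^{\heartsuit},
\]
and one has $\Omega^\infty HN\simeq yN$.

\begin{lemma}
\label{lem:realisation}
For every simplicial module $P_\bullet$, the canonical map $|yP_\bullet|\to\Omega^\infty|HP_\bullet|$ is an equivalence in $\cX$.
\end{lemma}
\begin{proof}
The object $HP_n$ is the sheafification of the presheaf of Eilenberg--MacLane spectra on $\cD_\kappa$ associated with $\Hom(-,P_n)$. On presheaves the corresponding statement holds, because $\Omega^\infty$ preserves geometric realisations of connective spectra~\cite[Proposition~1.4.3.9]{ha}. Sheafification commutes with colimits and, being left exact, with $\Omega^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Suppose that $\PSh(\cA)$ is $1$-localic, and let $I$ be an acyclic complex of injectives. Choose $\kappa$ so large that all modules $Z_nI$ lie in $\cD_\kappa$. By Proposition~\ref{prop:additiveDescent} and Lemma~\ref{lem:sheaf}, the functor $\Phi_I$ is a $\D(\ZZ)$-valued sheaf. Its value at $h_a$ is the acyclic complex $I(a)$. By Lemma~\ref{lem:obstruction}, the complex $\Hom^\bullet(Z_nI,I)$ is therefore acyclic for every $n$. The inclusion $Z_nI\to I_n$ is a cycle in this complex, so it lifts to $I_{n+1}$. Thus all the epimorphisms $I_{n+1}\to Z_nI$ split, and $I$ is contractible.

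Conversely, suppose that every acyclic complex of injectives is contractible. Any complex of injectives admits a quasi-isomorphism to a K-injective complex of injectives. The cone of this map is an acyclic complex of injectives, so the map is a homotopy equivalence. Consequently, $\Dc(\Mod(\cA))$ coincides with the derived $\infty$-category $\D(\Mod(\cA))$. By Theorem~\ref{thm:lurie}, the functor $H$ extends to a colimit-preserving functor
\[
\D(\Mod(\cA))_{\geq0}\to\Sp(\cX)_{\geq0}.
\]
Let $N$ be a module, and choose a simplicial resolution $P_\bullet\to N$ by direct sums of representables. We have $|P_\bullet|\simeq N$ in the derived $\infty$-category, and therefore $|HP_\bullet|\simeq HN$. Lemma~\ref{lem:realisation} now gives $|yP_\bullet|\simeq yN$. Each $P_n$ is a filtered colimit of finite direct sums of representables. These finite sums are themselves representable, so $P_n$ is cellular. Hence $N$ is cellular, and we conclude by Proposition~\ref{prop:equivalent}.\end{proof}

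\begin{corollary}
\label{cor:noetherian}
Let $R$ be a right noetherian ring, and let $\cA$ be the category of finitely generated projective $R$-modules. Then $\PSh(\cA)$ is $1$-localic if and only if every finitely generated $R$-module has finite projective dimension.
\end{corollary}
\begin{proof}
In this case $\Mod(\cA)$ is the category of $R$-modules. The condition is necessary by Theorems~\ref{thm:additive} and~\ref{thm:krause}. Conversely, assume that it holds, and let $I$ be an acyclic complex of injectives. The homology groups of $\Hom^\bullet(N,I)$ are the groups $\Ext^1_R(N,Z_nI)$. They vanish for finitely generated $N$ by Theorem~\ref{thm:krause}. By Baer's criterion, all $Z_nI$ are injective, so $I$ is contractible.
\end{proof}

\section{Finite categories}
In this section $\cC$ has finitely many morphisms. Up to isomorphism there are then only finitely many cyclic presheaves, and all of them are finite. We prove Theorem~\ref{thm:finite} in \S~\ref{sec:finiteDescent}--\ref{sec:finiteProof}, and in \S~\ref{sec:regular} we combine it with Proposition~\ref{prop:criterion}.

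\subsection{\v Cech descent for linearised presheaves}
\label{sec:finiteDescent}
Let $k$ be a field in which $|\Aut(Q)|$ is invertible for every cyclic presheaf $Q$. We identify presheaves of $k$-vector spaces on $\cC$ with modules over the finite-dimensional category algebra $k\cC$. Let $\cD$ be the admissible subcategory of finite presheaves, and let $\lambda(F)=k[F]$ be the linearisation.

For a presheaf of sets $F$, let $F_{\leq m}\subset F$ consist of those elements that generate a subpresheaf with at most $m$ elements. This is a finite filtration by subpresheaves, and it is preserved by all maps of presheaves. For a cyclic presheaf $Q$, define
\[
V_Q(F)=k[\Hom(Q,F)]\,/\,k[\text{non-injective maps}].
\]
This is a right $k[\Aut(Q)]$-module that depends functorially on $F$.

\begin{lemma}
\label{lem:graded}
There is an isomorphism of $k\cC$-modules, natural in $F$,
\[
k[F_{\leq m}]/k[F_{\leq m-1}]\cong\bigoplus_{|Q|=m}V_Q(F)\otimes_{k[\Aut(Q)]}\bigl(k[Q]/k[\partial Q]\bigr),
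\]
where $Q$ runs through the isomorphism classes of cyclic presheaves with $m$ elements.
\end{lemma}
\begin{proof}
Evaluation $f\otimes x\mapsto f(x)$ defines a natural map of modules from right to left. Indeed, $f(x)$ lies in $F_{\leq m}$, and it lies in $F_{\leq m-1}$ unless $f$ is injective and $x$ generates $Q$. An element of $F$ that generates a subpresheaf isomorphic to $Q$ is of the form $f(x)$ for such a pair $(f,x)$, and the pair is unique up to the action of $\Aut(Q)$. The map is therefore a bijection on bases.
\end{proof}

\begin{lemma}
\label{lem:bounded}
Let $E_\bullet$ be the augmented \v Cech nerve of a map $E\to F$ in $\PSh_0(\cC)$. For every cyclic $Q$, the complex $V_Q(E_\bullet)$ has bounded homology.
\end{lemma}
\begin{proof}
The augmented simplicial set $\Hom(Q,E_\bullet)$ is the \v Cech nerve of a map of sets. Hence the complex $k[\Hom(Q,E_\bullet)]$ has homology at most in degree $-1$. Filter this complex by the cardinality of the image of a map. Since every map out of $Q$ factors uniquely as a quotient map followed by an injection, the associated graded complex is the sum of the complexes $V_{Q'}(E_\bullet)$ over all quotients $Q'$ of $Q$. The top piece is $V_Q(E_\bullet)$, and all other quotients are cyclic with fewer elements. The claim follows by induction on $|Q|$.
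\end{proof}

\begin{proposition}
\label{prop:finiteDescent}
For every covering family $\cU=(F_i\to F)$ in $\cD$, the complex $K(\cU)$ is coacyclic.
\end{proposition}
\begin{proof}
We have $K(\cU)=k[E_\bullet]$, where $E_\bullet$ is the augmented \v Cech nerve of the surjection $\bigsqcup_iF_i\to F$. In particular, $K(\cU)$ is acyclic. By Lemma~\ref{lem:graded}, it has a finite filtration whose quotients are finite sums of complexes of the form
\[
V_Q(E_\bullet)\otimes_{k[\Aut(Q)]}\bigl(k[Q]/k[\partial Q]\bigr).
\]
The algebra $k[\Aut(Q)]$ is semisimple, so $V_Q(E_\bullet)$ is equivariantly homotopy equivalent to its homology. The homology is bounded by Lemma~\ref{lem:bounded}. We conclude by Lemma~\ref{lem:boundedPieces}.
\end{proof}

\subsection{The homological criterion}
\label{sec:finiteProof}
\begin{theorem}
\label{thm:finite}
Let $\cC$ be a finite category, and let $k$ be a field in which the order of the automorphism group of every cyclic presheaf is invertible. The following are equivalent:
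\begin{enumerate}
\item every $\D(k)$-valued sheaf on $\Env(\cC)$ that vanishes on the representable presheaves is zero;
\item for every finite presheaf of sets $F$, the $k\cC$-module $k[F]$ has finite projective dimension.
\end{enumerate}
Both conditions hold if $\PSh(\cC)$ is $1$-localic.
\end{theorem}
\begin{proof}
Assume~(1), and let $I$ be an acyclic complex of injective $k\cC$-modules. By Proposition~\ref{prop:finiteDescent} and Lemma~\ref{lem:sheaf}, the functor $\Phi_I$ is a sheaf. Its value at $h_c$ is the acyclic complex $I(c)$. Hence $\Hom^\bullet(k[F],I)$ is acyclic for every finite $F$, and Theorem~\ref{thm:krause} yields~(2).

Assume~(2), and let $\Phi$ be a sheaf that vanishes on representables. The $\infty$-category of $\D(k)$-valued sheaves on $\cD$ has a t-structure for which sheafification is t-exact. Its heart is the category of sheaves of vector spaces on $\cD$, that is, the category of $k\cC$-modules. Evaluation at $F\in\cD$ is corepresented by the sheafification of $k[\Hom(-,F)]$. This object lies in the heart, where it corresponds to $k[F]$.

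Consider the class of modules $N$ for which the mapping spectrum from $N$ to $\Phi$ vanishes. It contains the modules $k[h_c]$, and it is closed under finite sums and retracts. It is also closed under cokernels of monomorphisms, because short exact sequences in the heart are cofibre sequences. It therefore contains every finitely generated module of finite projective dimension. Thus $\Phi(F)\simeq0$ for all $F\in\cD$, which proves~(1).

The last assertion follows from Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{Von Neumann regular categories}
\label{sec:regular}
A category is \emph{von Neumann regular} if for every morphism $f$ there is a morphism $g$ with $fgf=f$.

\begin{proposition}
\label{prop:regular}
If $\cC$ is finite and von Neumann regular, then $\PSh(\cC)$ is $1$-localic.
\end{proposition}
\begin{proof}
Let $f\colon d\to c$ satisfy $fgf=f$. The subpresheaf of $h_c$ generated by $f$ is isomorphic to the image of the idempotent $gf$ on $h_d$, and it is therefore projective. So all cyclic subpresheaves of projective cyclic presheaves are projective.

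Now let $Q'\prec Q$. If $Q$ is projective, then $Q'$ is projective and $|Q'|<|Q|$. If $Q$ is not projective, then the surjection $Q'\to Q$ factors through $p_Q$, which has no section. This surjection is thus not bijective, and $|Q'|>|Q|$. In a descending chain for $\prec$, the cardinalities therefore increase strictly until a projective presheaf is reached, and they decrease strictly from then on. As the cardinalities of cyclic presheaves are bounded, every such chain is finite. Proposition~\ref{prop:criterion} gives the claim.
\end{proof}

\begin{corollary}
\label{cor:finitistic}
Let $\cC$ be a finite category such that every finitely generated $\QQ\cC$-module of finite projective dimension is projective. Then $\PSh(\cC)$ is $1$-localic if and only if $\cC$ is von Neumann regular.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:regular}. Suppose that $\PSh(\cC)$ is $1$-localic. Let $f\colon d\to c$ be a morphism, and let $F\subset h_c$ be the subpresheaf that it generates. By Theorem~\ref{thm:finite}, the module $\QQ[h_c]/\QQ[F]$ has finite projective dimension, so it is projective. We thus obtain a retraction $\rho\colon\QQ[h_c]\to\QQ[F]$. Write $\rho(\id_c)=\sum_i q_i\,fg_i$ with $q_i\in\QQ$ and $g_i\colon c\to d$. Then
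\[
f=\rho(f)=\rho(\id_c)\cdot f=\sum_iq_i\,fg_if.
\]
Since the morphisms $d\to c$ form a basis of $\QQ[h_c](d)$, we must have $fg_if=f$ for some $i$.
\end{proof}

\begin{corollary}
\label{cor:monoid}
Let $M$ be a finite commutative monoid, viewed as a category with one object. Then $\PSh(M)$ is $1$-localic if and only if $x\in x^2M$ for every $x\in M$.
\end{corollary}
\begin{proof}
The algebra $\QQ M$ is a finite product of commutative artinian local rings. By the Auslander--Buchsbaum formula, it satisfies the hypothesis of Corollary~\ref{cor:finitistic}.
\end{proof}

\begin{example}
Let $M=\{1,x,z\}$, where $z$ is an absorbing element and $x^2=z$. The three cyclic $M$-sets have no non-trivial automorphisms, so we may work over any field $k$. Let $B=k[x]/(x^2)$, with $z$ acting as zero. This is a self-injective factor of the algebra $kM$, and
\[
I=(\cdots\xrightarrow{x}B\xrightarrow{x}B\xrightarrow{x}\cdots)
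\]
is an acyclic complex of injective $kM$-modules. The sheaf $\Phi_I$ vanishes on the representable $M$-set. Its value on the ideal $\{x,z\}$ is the complex with $xB\cong k$ in every degree and with zero differential.

Hence the envelope of the topos of $M$-sets is not hypercomplete. By Proposition~\ref{prop:equivalent}, the $\infty$-topos $\PSh(M)$ is not $n$-localic for any $n$, and some $\infty$-topos $\cY$ contains a flat $M$-set whose associated functor $\PSh(M)\to\cY$ is not left exact. Every category with at most two morphisms is von Neumann regular, so Proposition~\ref{prop:regular} shows that this example is as small as possible.
\end{example}

\begin{thebibliography}{DHI04}

\bibitem[Ane21]{anel}
M.~Anel, \emph{Enveloping $\infty$-topoi}, lecture, 2021.

\bibitem[AGV72]{sga4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome~1}, Lecture Notes in Math.~269, Springer, 1972.

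\bibitem[Bec14]{becker}
H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem[BM11]{bm}
C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011), 977--1004.

\bibitem[Dhe26]{dheer}
V.~Dheer, \emph{Every $\infty$-topos is a sheaf $\infty$-topos}, arXiv:2612.22604, 2026.

\bibitem[DHI04]{dhi}
D.~Dugger, S.~Hollander and D.~C.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem[II09]{ii}
A.~Iacob and S.~B.~Iyengar, \emph{Homological dimensions and regular rings}, J. Algebra \textbf{322} (2009), 3451--3458.

\bibitem[Kra05]{krause}
H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Lur09]{htt}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.~170, Princeton University Press, 2009.

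\bibitem[Lur17]{ha}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur18]{sag}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Pos11]{positselski}
L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[RS22]{rs}
G.~Raptis and D.~Sch\"appi, \emph{Flat functors in higher topos theory}, preprint, 2022.

\bibitem[Rez10]{rezk}
C.~Rezk, \emph{Toposes and homotopy toposes}, lecture notes, 2010.

\end{thebibliography}
\end{document}
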